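\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\textup{ord}}
\numberwithin{equation}{section}

\title{A short proof of the properness of nilprogressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tessera and Tointon proved that a nilpotent approximate group is covered by boundedly many translates of a comparable proper coset progression in upper-triangular form. We give a short proof, in which one translate suffices. The progression comes from a single operation, applied repeatedly: in a nilpotent Lie algebra with a submultiplicative norm, factor out a shortest vector. We also give a short derivation of Tointon's nilpotent Freiman theorem, on which the original argument relies, from the abelian theorem of Green and Ruzsa.
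\end{abstract}

\maketitle

\section{Introduction}

\noindent\textsc{Background.} A \emph{$K$-approximate group} is a finite symmetric subset $A$ of a group such that $1\in A$ and $A^2$ is covered by $K$ left translates of $A$. Freiman's theorem, as extended by Green and Ruzsa \cite{gr}, describes abelian approximate groups in terms of finite subgroups and progressions. Breuillard and Green \cite{bg} treated torsion-free nilpotent groups, and Tointon \cite{nilp.frei} treated all nilpotent groups. The general theorem of Breuillard, Green and Tao \cite{bgt} has ineffective bounds, but its progressions have two further properties, properness and upper-triangular form, which matter in applications to growth. We begin by recalling these.

The \emph{ordered progression} of \emph{rank} $d$ with generators $u_1,\ldots,u_d$ and lengths $L_1,\ldots,L_d\in\N$ is
\[
P=P_\ord(u;L)=\{u_1^{\ell_1}\cdots u_d^{\ell_d}:\ell_i\in\Z,\ |\ell_i|\le L_i\}.
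\]
We use the same notation for real lengths, and rank $0$ gives $\{1\}$. If $P$ normalises a finite subgroup $H$ then $HP$ is an \emph{ordered coset progression}. It is \emph{$m$-proper} if the products $u_1^{\ell_1}\cdots u_d^{\ell_d}$ with $|\ell_i|\le mL_i$ are distinct modulo $H$. It is in \emph{$C$-upper-triangular form} if, for all $i<j$ and all choices of signs,
\[
[u_i^{\pm1},u_j^{\pm1}]\in HP_\ord\left(u_{j+1},\ldots,u_d;\tfrac{CL_{j+1}}{L_iL_j},\ldots,\tfrac{CL_d}{L_iL_j}\right).
\]
Tessera and Tointon obtained both properties, effectively, in the nilpotent case.

\begin{theorem}[Tessera--Tointon {\cite[Theorem 1.5]{tt}}]\label{thm:tt}
Suppose that a $K$-approximate group $A$ generates an $s$-step nilpotent group, and let $m,C>0$. Then $A\subset XHP$, where $X\subset\langle A\rangle$ has size $O_{K,s}(1)$ and $HP\subset A^{O_{K,m,C}(1)}$ is an $m$-proper ordered coset progression of rank at most $K^{O_s(1)}$ in $C$-upper-triangular form.
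\end{theorem}

\bigskip\noindent\textsc{Principal results.} The purpose of this paper is to give a short effective proof of this theorem. We obtain it in the following form, with no set $X$.

\begin{theorem}\label{thm:main}
Suppose that a $K$-approximate group $A$ generates a nilpotent group of step at most $s$, and let $m,C>0$. Then there is an $m$-proper ordered coset progression $HP$ of rank at most $K^{O_s(1)}$, in $C$-upper-triangular form, such that
\[
A\subset HP\subset A^{O_{K,s,m,C}(1)}.
\]
\end{theorem}

The exponent here depends on $s$, as does the one produced by the proof in \cite{tt}. The statement printed there, and reproduced in Theorem \ref{thm:tt}, shows no such dependence. At the end of Section \ref{sec:approx} we recover that statement too, by quoting a known bound on the step.

As in \cite{tt}, the heart of the matter is a result about progressions.

\begin{theorem}\label{thm:prog}
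Suppose that an ordered progression $Q$ of rank $r$ generates a nilpotent group of step at most $s$, and let $m,C>0$. Then there is an $m$-proper ordered coset progression $HP$ of rank at most $sr^s$, in $C$-upper-triangular form, such that
\[
Q\subset HP\subset Q^{O_{r,s,m,C}(1)}.
\]
\end{theorem}

A nilpotent progression of rank $r$ and step $s$, in the sense of \cite{bg,tt}, is a particular ordered progression of rank $O_{r,s}(1)$. Theorem \ref{thm:prog} therefore contains \cite[Theorem 1.8]{tt}.

Apart from the Baker--Campbell--Hausdorff formula, the proof of Theorem \ref{thm:prog} quotes only the Magnus--Witt description of the lower central series of a free group. The proof of Theorem \ref{thm:main} quotes in addition only the Green--Ruzsa theorem.

\bigskip\noindent\textsc{Overview of the argument.} We place the free nilpotent group inside its Lie algebra, and choose a submultiplicative norm whose balls map onto sets comparable to $Q$ (Section \ref{sec:balls}). The norm is scaled so that the generators are very short. A shortest element of a normal subgroup, provided it has bounded norm, must then be central, so we can factor out the line through it. Doing this repeatedly to the group of relations removes all short relations, which gives properness. Doing it repeatedly to the whole group produces a basis whose coordinates are controlled by the norm (Section \ref{sec:geom}). Upper-triangular form is then the inequality $\|[x,y]\|\ll\|x\|\|y\|$ written in these coordinates (Section \ref{sec:proper}).

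Theorem \ref{thm:main} follows from Theorem \ref{thm:prog} and Tointon's theorem \cite{nilp.frei}, and a reader content to quote the latter needs very little of Section \ref{sec:approx}. We reprove it there. The main difficulty in the proofs in \cite{nilp.frei,polylog} is the finite subgroups that appear during an induction on the step. We remove all of them before the induction starts.

\bigskip\noindent\textsc{Relation to earlier work.} The plan of lifting to a free nilpotent Lie group and factoring out central relations one at a time is that of \cite[\S7]{tt}, which builds on Bilu \cite{bilu} and Tao \cite{tao.growth}. Submultiplicativity also appears in \cite[\S5]{tt}, as a condition on a convex body. That proof constructs a new progression after each quotient. We carry only the norm through the quotients and choose a basis once, in a group that need not be closed under addition. This removes the need for the weight calculus of basic commutators, the comparison of additive boxes with progressions, the passage to finite index, Mahler bases, and the volume and generation arguments, which together occupy \cite[\S\S2--6]{tt}. Tessera and Tointon have since refined their theory considerably \cite{balls}; our contribution is the proof, and we claim no priority for the removal of $X$.

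Induction on a shortest, and hence central, element goes back to work on Bieberbach's theorem, and is used by Gromov \cite{gromov} and by Breuillard, Green and Tao \cite{bgt}. The way we lift a basis is that of Hermite and Korkine--Zolotarev reduction. Proposition \ref{prop:free} is a ball--box estimate of a familiar kind; compare \cite{guiv} and \cite[Appendix C]{nilp.frei}. The sources of the ideas in Section \ref{sec:approx} are given there.

\bigskip\noindent\textsc{Notation.} Both $X\ll_zY$ and $X=O_z(Y)$ mean that $|X|\le cY$ for some $c$ depending only on $z$. We write $[x,y]=x^{-1}y^{-1}xy$ for the group commutator and $[x,y]_\g$ for the bracket of a Lie algebra $\g$. If $K<2$ then a $K$-approximate group is a subgroup and the theorems are trivial, so we take $K\ge2$ to be an integer.

\section{Geometry of numbers in a nilpotent Lie algebra}\label{sec:geom}

Fix $s\in\N$. By a \emph{normed algebra} we mean a finite-dimensional real Lie algebra $\g$, nilpotent of step at most $s$, with a norm satisfying $\|[x,y]_\g\|\le\|x\|\|y\|$. The quotient of a normed algebra by an ideal is again a normed algebra under the quotient norm.

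The Baker--Campbell--Hausdorff formula $xy=x+y+\frac12[x,y]_\g+\cdots$ makes $\g$ a group with identity $0$, and makes quotient maps group homomorphisms. We have $x^n=nx$ for $n\in\Z$, and $xz=x+z$ if $z$ lies in the centre of the Lie algebra. Since $y^{-1}xy=e^{-\operatorname{ad}y}x$ and $\operatorname{ad}y$ is nilpotent, $x$ and $y$ commute in the group if and only if $[x,y]_\g=0$.

Products and commutators are given by universal Lie polynomials without constant term, and each monomial of $[x,y]$ involves both $x$ and $y$. For elements of norm at most $t$ we therefore have
\begin{align}
\|x_1\cdots x_n\|&\ll_{s,n,t}\max_i\|x_i\|,\label{eq:prod}\\
\|[x,y]\|&\ll_{s,t}\|x\|\|y\|.\label{eq:comm}
\end{align}
By \eqref{eq:comm}, for each $R\ge1$ we may fix $\eps(R)\in(0,1]$, depending only on $R$ and $s$, such that
\begin{equation}\label{eq:contract}
\|[z,x]\|\le\tfrac12\|z\|\qquad\text{whenever $\|z\|\le R$ and $\|x\|\le\eps(R)$.}
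\end{equation}

\begin{definition}
Given a subgroup $\Gamma$ of a normed algebra $\g$, write $B_\Gamma(t)=\{g\in\Gamma:\|g\|\le t\}$. Given $R\ge1$, call $\Gamma$ an \emph{$R$-fine lattice} if every $B_\Gamma(t)$ is finite and $B_\Gamma(\eps(R))$ generates $\g$ as a Lie algebra.
\end{definition}

This section has two main results. The first will be used to remove short relations.

\begin{prop}\label{prop:relations}
Let $\Gamma$ be an $R$-fine lattice in a normed algebra $\g$ of dimension at most $D$, and let $N\lhd\Gamma$. Then there is a quotient $\g'$ of $\g$ such that, writing $x\mapsto x'$ for the quotient map,
\begin{enumerate}
\item $\Gamma'$ is an $R$-fine lattice in $\g'$;
\item $N'$ has no non-zero element of norm at most $R$;
\item for each $g\in\Gamma$, the coset $gN$ contains an element of norm at most $\|g'\|+DR$.
\end{enumerate}
\end{prop}

The second supplies the generators of the progression. Note that its bounds do not depend on $R$.

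\begin{prop}\label{prop:basis}
Let $\Gamma$ be an $R$-fine lattice in a normed algebra $\g$ of dimension $d$. Then there are $u_1,\ldots,u_d\in\Gamma$ with $0<\|u_k\|\le2^d$ such that
\begin{enumerate}
\item each $g\in\Gamma$ can be written uniquely as $u_1^{a_1(g)}\cdots u_d^{a_d(g)}$ with $a_k(g)\in\Z$;
\item $a_k([u_i^{\pm1},u_j^{\pm1}])=0$ whenever $i<j$ and $k\le j$;
\item $|a_k(g)|\,\|u_k\|\ll_{s,d,t}\|g\|$ for every $k$ and every $g\in B_\Gamma(t)$.
\end{enumerate}
\end{prop}

Both are proved by induction on the dimension, with the same inductive step.

\begin{lemma}\label{lem:step}
Let $\Gamma$ be an $R$-fine lattice in $\g$, let $z$ be a shortest non-zero element of a normal subgroup $N\lhd\Gamma$, and suppose that $\|z\|\le R$. Then $z$ is central in $\g$. Writing $x\mapsto\bar x$ for the quotient map to $\bar\g=\g/\R z$, for every $g\in\Gamma$ there is $n\in\Z$ with
\begin{equation}\label{eq:lift}
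\|gz^n\|\le\|\bar g\|+\tfrac12\|z\|.
\end{equation}
Moreover, $\bar\Gamma$ is an $R$-fine lattice in $\bar\g$.
\end{lemma}
\begin{proof}
If $x\in B_\Gamma(\eps(R))$ then $[z,x]$ lies in $N$ and is shorter than $z$ by \eqref{eq:contract}, so it is zero. These $x$ generate $\g$, so $z$ is central. Given $g$, pick $\theta\in\R$ with $\|g+\theta z\|=\|\bar g\|$, and let $n$ be an integer nearest to $\theta$. Then \eqref{eq:lift} holds because $gz^n=g+nz$. By \eqref{eq:lift}, each ball of $\bar\Gamma$ lies in the image of a ball of $\Gamma$, and so is finite. Finally, the image of $B_\Gamma(\eps(R))$ generates $\bar\g$ and lies in $B_{\bar\Gamma}(\eps(R))$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:relations}]
If $N$ has no non-zero element of norm at most $R$, take $\g'=\g$. Otherwise apply Lemma \ref{lem:step} to a shortest non-zero $z\in N$, and let $\g'$ be the quotient of $\bar\g$ given by induction for $\bar N\lhd\bar\Gamma$. Then (1) and (2) hold. Given $g\in\Gamma$, there is by induction some $h\in N$ with $\|\overline{gh}\|\le\|g'\|+(D-1)R$. By \eqref{eq:lift}, some element $ghz^n$ of $gN$ then has norm at most $\|g'\|+DR$.
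\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:basis}]
The case $d=0$ is trivial. For $d\ge1$, let $u_d=z$ be a shortest non-zero element of $\Gamma$. Then $\|z\|\le\eps(R)\le1$, so Lemma \ref{lem:step} applies with $N=\Gamma$. Take a basis $\bar u_1,\ldots,\bar u_{d-1}$ of $\bar\Gamma$ by induction, and lift it to $u_1,\ldots,u_{d-1}\in\Gamma$ using \eqref{eq:lift}. No $u_k$ is shorter than $z$, so $\|u_k\|\le\|\bar u_k\|+\frac12\|u_k\|$. Thus
\[
\|u_k\|\le2\|\bar u_k\|\le2^d\qquad(k<d).
\]
The minimality of $z$ also shows that the kernel $\Gamma\cap\R z$ of $\Gamma\to\bar\Gamma$ is $\langle z\rangle\cong\Z$. This gives (1), with $a_k(g)=a_k(\bar g)$ for $k<d$. Hence (2) holds for $j<d$ by induction, and it holds for $j=d$ because $z$ is central.

Now let $g\in B_\Gamma(t)$ and write $a_k=a_k(g)$. For $k<d$, induction gives
\[
\|u_k^{a_k}\|=|a_k|\,\|u_k\|\le2|a_k|\,\|\bar u_k\|\ll_{s,d,t}\|\bar g\|\le\|g\|.
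\]
Applying \eqref{eq:prod} to $u_d^{a_d}=u_{d-1}^{-a_{d-1}}\cdots u_1^{-a_1}g$ gives the same bound for $k=d$, which proves (3).
\end{proof}

\section{Progressions as images of balls}\label{sec:balls}

In this section we show that every ordered progression in a nilpotent group is comparable to the image of a ball in a fine lattice.

\begin{prop}\label{prop:free}
Suppose that $Q=P_\ord(x_1,\ldots,x_r;M)$ generates a nilpotent group $G$ of step at most $s$, and let $R\ge1$. Then there are an $R$-fine lattice $F$ in a normed algebra of dimension at most $sr^s$, and a surjective homomorphism $\pi:F\to G$, such that
\[
Q\subset\pi(B_F(t_0))\qquad\text{and}\qquad\pi(B_F(t))\subset Q^{O_{r,s,R,t}(1)}\quad\text{for all $t\ge0$,}
\]
where $t_0$ depends only on $r$ and $s$.
\end{prop}

Let $\f$ be the free real $s$-step nilpotent Lie algebra on $e_1,\ldots,e_r$. It is graded by degree, has dimension at most $r+\cdots+r^s\le sr^s$, and is spanned by the finite set $\mathcal B$ of formal iterated brackets of degree at most $s$ in the $e_i$. Write $\tau_k$ for the projection onto degree $k$, and $\mathcal B_k$ for the set of brackets of degree $k$. The $\Z$-span $\Lambda_k$ of $\mathcal B_k$ is discrete, since $\f$ is defined over $\Z$. Let $F$ be the subgroup of $\f$ generated by the $e_i$, with lower central series $F=F_1\ge F_2\ge\cdots$.

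The graded Lie ring of a free group is a free Lie ring. We use this classical theorem in the following form; see \cite[Chapter 5]{mks} or \cite[Part I, Chapter IV]{serre}.

\begin{theorem}[Magnus--Witt]\label{thm:mw}
The group $F$ is the free $s$-step nilpotent group on $e_1,\ldots,e_r$. For each $k\le s$, the map $\tau_k$ restricts to a homomorphism from $F_k$ onto $\Lambda_k$ with kernel $F_{k+1}$.
\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:free}]
Define $\pi:F\to G$ by $\pi(e_i)=x_i$. Put $q=\lceil1/\eps(R)\rceil$ and $w_i=qM_i$. If $b\in\mathcal B$ has letters $e_{i_1},\ldots,e_{i_k}$, listed with repetition, set $w(b)=w_{i_1}\cdots w_{i_k}$. Define a norm on $\f$ by
\[
\|y\|=\min\Big\{\sum_{b\in\mathcal B}\frac{|\theta_b|}{w(b)}:\theta_b\in\R,\ y=\sum_{b\in\mathcal B}\theta_bb\Big\}.
\]
The bracket of $b,c\in\mathcal B$ either vanishes or is a member of $\mathcal B$ of weight $w(b)w(c)$, so $\f$ is a normed algebra. Also $\|e_i\|\le1/w_i\le\eps(R)$.

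The finite symmetric set $S=\{e_i^\ell:1\le i\le r,\ |\ell|\le w_i\}$ lies in $B_F(1)$ and satisfies $\pi(S)\subset Q^q$ and $Q\subset\pi(S^r)$. By \eqref{eq:prod}, the last inclusion gives $Q\subset\pi(B_F(t_0))$. The remaining assertions, including the finiteness of balls, follow from the case $k=1$ of the claim that
\begin{equation}\label{eq:claim}
B_F(t)\cap F_k\subset S^{O_{r,s,t}(1)}\qquad\text{for all $t\ge0$.}
\end{equation}
We prove this by downward induction on $k$, the case $k=s+1$ being trivial. Implied constants may depend on $r,s,t$.

Let $g\in B_F(t)\cap F_k$. Then $\tau_k(g)=\sum_{b\in\mathcal B_k}\theta_bb$ with $|\theta_b|\le tw(b)$. The element $\sum_{b\in\mathcal B_k}(\theta_b-\lfloor\theta_b\rfloor)b$ lies both in $\Lambda_k$ and in a bounded set depending only on $r$ and $k$. It is therefore an integer combination of $\mathcal B_k$ with coefficients $O(1)$. Hence
\[
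\tau_k(g)=\sum_{b\in\mathcal B_k}n_bb,\qquad n_b\in\Z,\quad|n_b|\ll w(b).
\]
Suppose that $b$ has letters $e_{i_1},\ldots,e_{i_k}$. Dividing with remainder by $w_{i_k},w_{i_{k-1}},\ldots$ in turn expresses any integer in $[-w(b),w(b)]$ as a sum of $k$ products $\ell_1\cdots\ell_k$ of integers with $|\ell_j|\le w_{i_j}$. Thus $n_b$ is a sum of $O(1)$ such products. For each of them, replace the $j$th letter of $b$ by $e_{i_j}^{\ell_j}$ for every $j$, and read the brackets as group commutators. The result lies in $F_k\cap S^{O(1)}$, and its image under $\tau_k$ is $\ell_1\cdots\ell_kb$.

Multiplying all of these commutators together, we obtain $h\in F_k\cap S^{O(1)}$ with $\tau_k(h)=\tau_k(g)$. Then $h^{-1}g\in F_{k+1}$ by Theorem \ref{thm:mw}, and $\|h^{-1}g\|\ll1$ by \eqref{eq:prod}. By induction $h^{-1}g\in S^{O(1)}$, which proves \eqref{eq:claim}.
\end{proof}

\section{Construction of a proper progression}\label{sec:proper}

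We now combine the three propositions.

\begin{proof}[Proof of Theorem \ref{thm:prog}]
We may assume that $m\ge1$. Write $G=\langle Q\rangle$ and $D=sr^s$. Let $\lambda\ge2^D$ be sufficiently large in terms of $r$, $s$ and $C$. By \eqref{eq:prod} we may then choose $R\ge1$, depending only on $r,s,m,C$, so that in any normed algebra
\begin{equation}\label{eq:R}
\text{a product of at most $2D$ elements of norm at most $2m\lambda^{2^D}$ has norm at most $R$.}
\end{equation}

Take $\pi:F\to G$ from Proposition \ref{prop:free}, and apply Proposition \ref{prop:relations} to $N=\ker\pi$ to obtain a quotient $F\to F'$. Let $H\lhd G$ be the image under $\pi$ of the kernel of this quotient. Then $\pi$ induces a homomorphism $\pi':F'\to G/H$ with kernel $N'$. Let $u_1,\ldots,u_d$, with $d\le D$, be the basis of $F'$ given by Proposition \ref{prop:basis}, and set $L_k=\lceil\lambda^{2^k}/\|u_k\|\rceil$. Since $\|u_k\|\le\lambda$, we have
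\begin{equation}\label{eq:L}
\lambda^{2^k}\le L_k\|u_k\|\le2\lambda^{2^k}.
\end{equation}
Pick $v_k\in G$ representing $\pi'(u_k)$, and let $P=P_\ord(v;L)$, so that
\[
HP=\{\pi(g):g\in F,\ g'\in P_\ord(u;L)\}.
\]

\emph{The upper containment.} If $g'\in P_\ord(u;L)$ then $\|g'\|\le R$ by \eqref{eq:R} and \eqref{eq:L}. Proposition \ref{prop:relations}(3) therefore gives
\[
HP\subset\pi(B_F((D+1)R))\subset Q^{O_{r,s,m,C}(1)}.
\]
In particular, $H$ is finite.

\emph{The lower containment.} If $g\in B_F(t_0)$ then $\|g'\|\le t_0$, so Proposition \ref{prop:basis}(3) and \eqref{eq:L} give $|a_k(g')|\ll_{r,s}1/\|u_k\|\le L_k/\lambda$. As $\lambda$ is large, $g'\in P_\ord(u;L)$. Hence $Q\subset\pi(B_F(t_0))\subset HP$.

\emph{Properness.} If $p_1,p_2\in P_\ord(u;mL)$ have the same image under $\pi'$ then $p_1^{-1}p_2\in N'$, and $\|p_1^{-1}p_2\|\le R$ by \eqref{eq:R} and \eqref{eq:L}. Proposition \ref{prop:relations}(2) forces $p_1=p_2$, and then the exponents agree by Proposition \ref{prop:basis}(1).

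\emph{Upper-triangular form.} Let $i<j$ and $c=[u_i^{\pm1},u_j^{\pm1}]$. By \eqref{eq:comm} we have $\|c\|\ll_{r,s}\|u_i\|\|u_j\|\le4^D$. Proposition \ref{prop:basis} shows that $a_k(c)=0$ for $k\le j$, and that for $k>j$ we have
\[
|a_k(c)|\ll_{r,s}\frac{\|u_i\|\|u_j\|}{\|u_k\|}\le4\lambda^{2^i+2^j-2^k}\frac{L_k}{L_iL_j}\le\frac4\lambda\cdot\frac{L_k}{L_iL_j}.
\]
As $\lambda$ is large, $|a_k(c)|\le CL_k/(L_iL_j)$. Applying $\pi'$ gives the required form modulo $H$.
\end{proof}

\section{Approximate groups in terms of progressions}\label{sec:approx}

It remains to place an approximate group inside some ordered progression. The main result of this section is the following version of Tointon's theorem.

\begin{theorem}[Tointon {\cite[Theorem 1.5]{nilp.frei}}]\label{thm:frei}
Suppose that a $K$-approximate group $A$ generates a nilpotent group $G$ of step at most $s$. Then there is a normal subgroup $H\subset A^{K^{O_s(1)}}$ of $G$, and an ordered progression $Q\subset G/H$ of rank at most $K^{O_s(1)}$, such that the image $\bar A$ of $A$ in $G/H$ satisfies $\bar A\subset Q\subset\bar A^{K^{O_s(1)}}$.
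\end{theorem}

We deduce it from the abelian case, which we quote in the form given in \cite[Theorem 2.2]{nilp.frei}.

\begin{theorem}[Green--Ruzsa \cite{gr}]\label{thm:gr}
If $A$ is a $K$-approximate subgroup of an abelian group then $A^4$ contains an ordered coset progression of rank at most $K^{O(1)}$ and size at least $\exp(-K^{O(1)})|A|$.
\end{theorem}

We use two standard facts about a $K$-approximate group $A$. First, $A^n$ is covered by $K^{n-1}$ left translates of $A$. Second, if $V$ is a subgroup and $n\ge2$ then $A^n\cap V$ is a $K^{2n-1}$-approximate group. The second follows from the first, because $xA\cap V\subset v(A^2\cap V)$ for any $v\in xA\cap V$.

We start by removing small normal subgroups. The counting argument is Gleason's, as adapted to approximate groups in \cite[Lemma 3.1]{nfdl} and \cite[Lemma 2.1]{resid}.

\begin{lemma}\label{lem:nss}
Suppose that a $K$-approximate group $A$ generates a group $G$, and let $n\ge2$. Then there is a normal subgroup $H\subset A^{3nK^{2n}}$ of $G$ such that the image of $A^n$ contains no non-trivial normal subgroup of $G/H$.
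\end{lemma}
\begin{proof}
Consider chains $\{1\}=H_0<\cdots<H_k$ of normal subgroups with $H_j\subset A^{2n}H_{j-1}$ and $H_j\not\subset A^nH_{j-1}$. In such a chain we can pick $y_j\in(A^{2n}\cap H_j)\setminus A^nH_{j-1}$. For $i<j$ we have $y_j\notin A^2y_i$, so the sets $Ay_j$ are disjoint subsets of $A^{2n+1}$. Hence $k\le K^{2n}$.

Take a longest chain, and let $H$ be maximal among normal subgroups with $H_k\subset H\subset A^nH_k$. Then $H\subset A^{2nk+n}$. If $H^*$ is a normal subgroup with $H\subset H^*\subset A^nH$, then $H^*\subset A^{2n}H_k$. The chain cannot be extended, so $H^*\subset A^nH_k$, and thus $H^*=H$.
\end{proof}

Write $\{1\}=Z_0\le Z_1\le\cdots$ for the upper central series of $G$. The next lemma imitates the classical proof that if $Z_1$ is torsion-free then so is every $Z_{j+1}/Z_j$.

\begin{lemma}\label{lem:upper}
Let $A\ni1$ be a symmetric generating set of a nilpotent group $G$ of step at most $s$, and suppose that $A^{16^s}$ contains no non-trivial normal subgroup of $G$. Then
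\begin{equation}\label{eq:nss}
\text{for every $j\ge0$, the image of $A^{4^s}$ in $G/Z_j$ contains no non-trivial subgroup.}
\end{equation}
\end{lemma}
\begin{proof}
Suppose that $A^{4n}$ contains no non-trivial central subgroup, and that $U/Z_1$ is a central subgroup of $G/Z_1$ with $U\subset A^nZ_1$. For each $a\in A$, the map $y\mapsto[y,a]$ is a homomorphism $U\to Z_1$ with image in $A^{2n+2}\subset A^{4n}$, and so is trivial. Hence $U=Z_1$.

Applying this to $G,G/Z_1,\ldots$ in turn shows that, for each $i\le s$, the image of $A^{4^s}$ in $G/Z_i$ contains no non-trivial central subgroup. This suffices, since a non-trivial subgroup of $G/Z_j$ has a non-trivial central image in $G/Z_i$ for some $i$ with $j\le i<s$.
\end{proof}

Call a set of the form $\{x^\ell:|\ell|\le L\}$ a \emph{segment}, so that an ordered progression of rank $r$ is a product of $r$ segments. We need Chang's covering argument \cite{chang}, in the non-abelian form of \cite[Proposition 2.4]{nilp.frei}.

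\begin{lemma}[Chang]\label{lem:chang}
Let $A$ be a $K$-approximate group, and let $Q$ be a product of $r$ segments lying in $A^n$, with $|Q|\ge\delta|A|$. Then $A$ is contained in a product of $2r+O(K+K\log(K^{rn}/\delta))$ segments lying in $A^n$.
\end{lemma}
\begin{proof}
Put $Q_0=Q$. Given $Q_j$, take a maximal set $Y\subset A$ for which the translates $yQ_j$ with $y\in Y$ are disjoint. If $|Y|\le2K$ then stop, noting that $A\subset YQ_jQ_j^{-1}$. Otherwise let $Y_{j+1}$ consist of $2K$ elements of $Y$, and put $Q_{j+1}=Y_{j+1}Q_j$. Since $(2K)^j\delta|A|\le|Q_j|\le K^{rn+j}|A|$, we stop with $2^j\le K^{rn}/\delta$. Finally, each of the sets $Y$, $Y_i$ and $Y_i^{-1}$ is contained in a product of at most $2K$ segments $\{y^{-1},1,y\}\subset A$.
\end{proof}

The induction below is a variant of the splitting argument of \cite[\S4]{nilp.frei}, which derives from \cite[Lemma 7.7]{tao.product}. We split along the centre, so that the pieces are already abelian.

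\begin{prop}\label{prop:segments}
Suppose that a $K$-approximate group $A$ generates a nilpotent group $G$ of step at most $s$ and satisfies \eqref{eq:nss}. Then $A$ is contained in a product of at most $K^{O_s(1)}$ segments lying in $A^{4^s}$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:chang}, it suffices to find a product of $K^{O_s(1)}$ such segments of size at least $\exp(-K^{O_s(1)})|A|$. For $s=1$ this is Theorem \ref{thm:gr}, in which the finite subgroup is trivial by \eqref{eq:nss}.

Let $s\ge2$ and $n=4^{s-1}$, and use bars for images in $G/Z_1$. By induction, $\bar A\subset I_1\cdots I_r$ for some segments $I_i\subset\bar A^n$, with $r\le K^{O_s(1)}$. Let $V_i$ be the preimage in $G$ of the cyclic group $\langle I_i\rangle$, and let $V_0=Z_1$. Each $V_i$ is cyclic modulo a central subgroup, and so is abelian. Put $A_i=A^n\cap V_i$. For $i\ge1$ we have $I_i\subset\bar A_i$, so $A_1\cdots A_r$ meets at least $|\bar A|$ cosets of $Z_1$. Each coset contains at most $|A^2\cap Z_1|\le|A_0|$ elements of $A$, and hence
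\[
|A_1\cdots A_rA_0|\ge|\bar A||A_0|\ge|A|.
\]
Each $A_i$ is an abelian $K^{2n}$-approximate group, and $A_i^4\subset A^{4^s}$ contains no non-trivial subgroup. By the case $s=1$, each $A_i$ is contained in a product of $K^{O_s(1)}$ segments lying in $A^{4^s}$. Multiplying these products in the order displayed gives a set of size at least $|A|$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:frei}]
Take $H$ from Lemma \ref{lem:nss} with $n=16^s$, and apply Lemma \ref{lem:upper} and Proposition \ref{prop:segments} to $\bar A$ in $G/H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:prog} to the progression $Q\subset G/H$ of Theorem \ref{thm:frei}, and take the preimage in $G$ of the resulting coset progression.
\end{proof}

To finish, we remove $s$ from the exponent. This is the only place where we use the following reduction of the step.

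\begin{theorem}[Tointon {\cite[Theorem 1.2]{resid}}]\label{thm:resid}
Let $A$ be a $K$-approximate subgroup of a nilpotent group $G$. Then there are subgroups $H_0\lhd G_0\le G$ such that $H_0\subset A^{O_K(1)}$, the group $G_0/H_0$ has step at most $K^6$, and $A$ is covered by $\exp(K^{O(1)})$ left cosets of $G_0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:tt}]
Apply Theorem \ref{thm:resid} with $G=\langle A\rangle$. Let $X$ contain one element of $A$ from each left coset of $G_0$ that meets $A$, so that $|X|\ll_K1$ and $A\subset X(A^2\cap G_0)$. The image of $A^2\cap G_0$ in $G_0/H_0$ is a $K^3$-approximate group generating a group of step at most $\min\{s,K^6\}$. Apply Theorem \ref{thm:main} to it and take the preimage in $G_0$. The resulting coset progression contains $A^2\cap G_0$, has rank at most $K^{O_s(1)}$, and lies in $A^{O_{K,m,C}(1)}$.
\end{proof}

\end{document}
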